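# A short proof that word images in symmetric and classical groups are dense

Claude

*Autonomous unpublished manuscript*

**Abstract.** Schneider and Thom proved that the image of a non-trivial word map is $\varepsilon$-dense in every symmetric group, finite classical group and compact unitary group of sufficiently large degree. We give a short elementary proof of the whole theorem, uniform in the field and with a polynomial bound on the degree.

## 1. Introduction

Fix a non-trivial word in the free group $F_k$,
$$w=x_{i_1}^{a_1}\cdots x_{i_s}^{a_s},\qquad a_j\ne0,\quad i_j\ne i_{j+1},$$
of length $\ell=\sum|a_j|$. Write $w(G)$ for its set of values in a group $G$. This set is invariant under conjugation.

For permutations $g,h$, let $\operatorname{dist}(g,h)$ be the number of points where they differ. For matrices, let $\operatorname{dist}(g,h)=\operatorname{rk}(g-h)$. Dividing by the degree $n$ gives the normalized Hamming and rank metrics.

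**Theorem.** *Put $e=s^2-s+2$. There is a constant $C$, depending only on $w$, such that the following bounds hold for every $g\in G$.*

**(a)** *If $G$ is $\mathrm S_n$, the compact group $\mathrm U_n$, or $\mathrm{GL}_n(K)$ for any field $K$, then*
$$\operatorname{dist}(g,w(G))\le Cn^{1-1/e}.$$

**(b)** *If $G$ is $\mathrm{Sp}_n(q)$, $\mathrm{GU}_n(q)$, $\mathrm{GO}^{\pm}_n(q)$ with $n$ even, or $\mathrm{GO}_n(q)$ with $n$ odd, for any prime power $q$, then*
$$\operatorname{dist}(g,w(G))\le C\,(n^{1-1/e}+n^{6/7}).$$

*In particular, for $0<\varepsilon\le1$, the set $w(G)$ is $\varepsilon$-dense in the normalized metric once $n\ge N(\varepsilon,w)$, where $N(\varepsilon,w)=O_w(\varepsilon^{-\max(e,7)})$.*

Applied coordinatewise, this shows that $w$ is surjective on every metric ultraproduct of these groups along which $n\to\infty$.

### Previous work

The density theorem, with a polynomial bound on $N$, is due to Schneider and Thom [ST, Theorems 1–3]. They also report a second, cohomological proof for $\mathrm S_n$ in [Sc, §3.4.3]. I know of no proof of the full theorem other than theirs. Its ingredients compare with ours as follows.

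| Groups | Proof in [ST] | Proof here |
|---|---|---|
| $\mathrm S_n$ | Trace polynomials, actions of $\mathrm{PSL}_2(q)$, primes in progressions (Linnik's theorem for the rate) | Proposition 2 and regrouping cycles |
| $\mathrm U_n$ | Second cohomology of quotients of a Cayley complex, Jennings' embedding, ideals in group rings of $p$-groups | Proposition 2 and interlacing |
| $\mathrm{GL}_n(K)$ | Both arguments above | The same argument as for $\mathrm S_n$ |
| $\mathrm{Sp},\mathrm{GU},\mathrm{GO}$ | All of the above, the classification of indecomposable isometries, and unipotent normal forms | One reduction to $\mathrm{GL}$, for all types and characteristics |

### What is new

The contribution is the proof. It has three steps, and only the first involves the word.

1. For suitable $r$, the direct sum of $r$ copies of *any* element is close to a word value (Proposition 2). This comes from truncating one explicit action of $F_k$ on $\mathbb Z^d$.
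2. Every element of $\mathrm S_n$, $\mathrm{GL}_n(K)$ or $\mathrm U_n$ is close to such a sum (Proposition 3).
3. Every element of a finite symplectic, unitary or orthogonal group is close to an element of a standard subgroup $\mathrm{GL}_m$ (Proposition 6).

As a by-product, Section 5 gives unconditionally the exponent for $\mathrm S_n$ that [ST] obtain under a conjecture of Chowla. It also replaces their exponential worst-case bound on the exponent for $\mathrm U_n$ by a quadratic one.

### Tools and credit

Part (a) uses only linear algebra, including the rational canonical form and the spectral theorem. Part (b) also uses three textbook facts.

* **Chevalley's theorem** [Se, Ch. I, §2]. Any $m$ quadratic forms in more than $2m$ variables over a finite field have a non-trivial common zero.
* **Witt's theorem** [T, Ch. 7]. Consider a finite vector space with a non-degenerate alternating or hermitian form, or with a quadratic form whose polar form is non-degenerate. Every isometry between two subspaces extends to the whole space.
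* **Odd dimension in characteristic two** [T, Ch. 11]. For $q$ even, the action on the natural module modulo the one-dimensional radical of the polar form is an isomorphism $\mathrm{GO}_{2m+1}(q)\to\mathrm{Sp}_{2m}(q)$.

No result of [ST] is used, but several ideas come from there: wreath products and nilpotent quotients, the count of block sizes, the comparison of companion matrices with cycles, and almost invariant pairs of totally singular subspaces. The matrices in Lemma 1 are the classical ones behind the residual nilpotence of free groups, which goes back to Magnus [M]. The truncation in Proposition 2 follows the standard proof that amenable groups are sofic [W]. The converse to interlacing is classical (see, e.g., [V]), and we reprove it. Totally singular subspaces orthogonal to their image under an isometry are also constructed in [BY, §7].

## 2. Repeated elements are almost word values

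**Lemma 1.** *There are integers $1\le d\le s$ and $c\ne0$, and an action of $F_k$ on $\mathbb Z^d$, with the following properties.*

* *Each generator acts by $(z_j)_{j=1}^d\mapsto(z_j+\epsilon_jz_{j-1})_{j=1}^d$, where $z_0=1$ and the numbers $\epsilon_j\in\{0,1\}$ depend on the generator.*
* *The word $w$ acts as the translation $\tau$ that adds $c$ to $z_d$.*

*Proof.* Let $E_{ab}$, for $0\le a,b\le s$, be the matrix units, and put
$$N_i=\sum_{j\,:\,i_j=i}E_{j-1,j}.$$
Since $i_j\neq i_{j+1}$, we have $N_i^2=0$. So the homomorphism $x_i\mapsto1+N_i$ sends $w$ to
$$M=(1+a_1N_{i_1})\cdots(1+a_sN_{i_s}).$$
Each $N_i$ is supported on the first superdiagonal. Hence the $(0,s)$ entry of $M$ is $a_1\cdots a_s\ne0$.

Choose a non-zero entry $c=M_{p,p+d}$ with $d\ge1$ minimal. Restricting upper unitriangular matrices to the rows and columns $p,\dots,p+d$ is a homomorphism. By minimality, the only non-zero off-diagonal entry of the restriction of $M$ is the corner entry $c$. Now let the restricted matrices act on the columns $(z_d,\dots,z_1,1)^{\mathsf T}$. ∎

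In this section and the next, $G_n$ denotes one of the families $\mathrm S_n$, $\mathrm{GL}_n(K)$, $\mathrm U_n$. For permutations, $\oplus$ means disjoint union.

**Proposition 2.** *Let $L\ge1$ be an integer and put $r=|c|L^{d(d-1)/2}$. For every $m$ and every $h\in G_m$,*
$$\operatorname{dist}\big(h^{\oplus r},w(G_{rm})\big)\le\frac{\ell d}{L}\,rm.$$

*Proof.* The set
$$\Omega=\{z\in\mathbb Z^d:\ 0\le z_j<L^j\text{ for }1\le j<d\}$$
consists of $r$ orbits of $\tau$, all infinite. Each generator $x_i$ commutes with $\tau$. On $\Omega$ it increases $z_j$ by an amount between $0$ and $L^{j-1}$. So it can move $z$ out of $\Omega$ only if $z_j\ge L^j-L^{j-1}$ for some $j<d$. Thus at most $dr/L$ orbits leave $\Omega$.

The number of orbits that leave $\Omega$ equals the number of orbits in $\Omega\setminus x_i\Omega$. Redirect the former to the latter by bijections commuting with $\tau$. This gives a permutation $y_i$ of $\Omega$ that commutes with $\tau$. For either sign, $y_i^{\pm1}$ differs from $x_i^{\pm1}$ on at most $dr/L$ orbits.

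Apply the $\ell$ letters of $w(y_1,\dots,y_k)$ one at a time. Each letter permutes the orbits, so at each step at most $dr/L$ starting orbits meet a discrepancy. Therefore
$$w(y_1,\dots,y_k)=\tau\quad\text{on all but at most }\ell dr/L\text{ orbits.}\tag{1}$$

Identify $\Omega$ with $\{1,\dots,r\}\times\mathbb Z$ so that $\tau(a,t)=(a,t+1)$. A permutation commuting with $\tau$ has the form $(a,t)\mapsto(\pi(a),t+t_a)$. Let it act on $r$ copies of the set or space underlying $h$, by mapping copy $a$ to copy $\pi(a)$ via $h^{t_a}$. This is a homomorphism from the centralizer of $\tau$ to $G_{rm}$. By (1), it sends $w(y_1,\dots,y_k)$ to a word value that agrees with $h^{\oplus r}$ on all but at most $\ell dr/L$ copies. ∎

## 3. Every element is almost repeated

**Proposition 3.** *Let $g\in G_n$ and $r\ge1$. Then $g$ is within distance $4r\sqrt n$ of a conjugate of $h^{\oplus r}\oplus1_{n-rm}$, for some $0\le m\le n/r$ and some $h\in G_m$.*

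*Proof for $\mathrm S_n$ and $\mathrm{GL}_n(K)$.* Decompose $g$ into blocks: its cycles, or the companion matrices of its invariant factors. Blocks of equal size are identical, since the invariant factors form a divisibility chain. There are at most $\sqrt{2n}$ different sizes. Set aside identical blocks in batches of $r$ for as long as possible. At most $r\sqrt{2n}$ blocks remain.

List the points or basis vectors of the remaining blocks as $v_1,\dots,v_N$, so that $gv_j=v_{j+1}$ except at the end of a block. Write $N=rt+u$ with $0\le u<r$. Redefine $g$ on this list so that it cyclically permutes each of the first $r$ segments of length $t$ and fixes the last $u$ entries.

The new element has the required form. It also sends $v_j$ to $v_{j+1}$, with at most $2r$ exceptions. Its distance from $g$ is therefore at most $r\sqrt{2n}+2r\le4r\sqrt n$. ∎

*Proof for $\mathrm U_n$.* We first recall the converse to interlacing.

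> If a hermitian matrix $A$ has eigenvalues $\alpha_j$, and $\alpha_1\le\beta_1\le\alpha_2\le\dots\le\alpha_n\le\beta_n$, then $A+vv^*$ has eigenvalues $\beta_j$ for some vector $v$.

Indeed, we may take $A=\operatorname{diag}(\alpha_j)$. If all the inequalities are strict, partial fractions give
$$\prod_j\frac{T-\beta_j}{T-\alpha_j}=1-\sum_j\frac{\rho_j}{T-\alpha_j},\qquad \rho_j=(\beta_j-\alpha_j)\prod_{i\ne j}\frac{\alpha_j-\beta_i}{\alpha_j-\alpha_i}>0.$$
For $v_j=\sqrt{\rho_j}$, this rational function equals $\det(T-A-vv^*)/\det(T-A)$, as required. The general case follows by taking limits, since $\|v\|^2=\sum(\beta_j-\alpha_j)$ stays bounded.

Now choose $\zeta$ of modulus one that is not an eigenvalue of $g$. The function $\phi(x)=\zeta(x-\mathrm i)/(x+\mathrm i)$ maps $\mathbb R$ onto the unit circle minus $\zeta$. Hence $g=\phi(A)$ for a hermitian matrix $A$, with eigenvalues $\alpha_1\le\dots\le\alpha_n$, say. Put
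$$\alpha_j^{(t)}=\alpha_{\min(j+t,\ r\lceil j/r\rceil,\ n)}.$$
Then $\alpha^{(0)}_j=\alpha_j$ and $\alpha_j^{(t)}\le\alpha_j^{(t+1)}\le\alpha_{j+1}^{(t)}$. So $r-1$ perturbations of rank at most one turn $A$ into a hermitian matrix $A'$ with eigenvalues $\alpha_j^{(r-1)}$. These come in batches of $r$ equal numbers, with fewer than $r$ left over.

The identity
$$\phi(A)-\phi(A')=2\mathrm i\zeta\,(A+\mathrm i)^{-1}(A-A')(A'+\mathrm i)^{-1}$$
shows that $\operatorname{dist}(g,\phi(A'))<r$. Replace the leftover eigenvalues of $\phi(A')$ by $1$. The result is a unitary matrix of the required form, at distance less than $2r$ from $g$. ∎

**Proof of Theorem (a).** Since $1$ is a word value, Propositions 2 and 3 give, for every $L\geq1$,
$$\operatorname{dist}(g,w(G_n))\le4|c|L^{d(d-1)/2}\sqrt n+\frac{\ell dn}{L}.\tag{2}$$
Take $L=\lceil n^{1/e}\rceil$. As $d(d-1)\le e-2$, both terms are $O_w(n^{1-1/e})$. ∎

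## 4. Groups preserving a form

Let $V$ be an $n$-dimensional space over a finite field, with a non-degenerate form $B$. We assume that $B$ is alternating, hermitian, or the polar form $Q(x+y)-Q(x)-Q(y)$ of a quadratic form $Q$. In the first two cases put $Q(x)=B(x,x)$. The form $B$ is linear in its first variable. A bar denotes the field involution in the hermitian case, and the identity otherwise.

Let $G$ be the group of isometries, that is, of linear maps preserving $B$ and $Q$. We use the following terms.

* A subspace is *totally singular* if $B$ and $Q$ vanish on it.
* Vectors $u,v$ form a *hyperbolic pair* if $Q(u)=Q(v)=0$ and $B(u,v)=1$.
* Subspaces $X,Y$ form a *dual pair* if they are totally singular and $B$ pairs them perfectly. Then $X\oplus Y$ is non-degenerate.
* An isometry is *split* if it preserves both members of some dual pair $X,Y$ (possibly zero) and is the identity on $(X\oplus Y)^\perp$.

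We will show that every isometry is close to a split one.

**Lemma 4.** *Any hyperbolic pair can be mapped to any other by an isometry $t$ with $\operatorname{rk}(t-1)\le8$.*

*Proof.* Write the span of the four vectors as $A\oplus R$, where $R$ is the radical of $B$ on this span and $A$ is non-degenerate. Adjoin vectors of $A^\perp$ dual to a basis of $R$. This gives a non-degenerate subspace of dimension at most $8$ containing both pairs. Apply Witt's theorem in this subspace, and extend by the identity on its orthogonal complement. ∎

Given an isometry $g$, write $[x]_m$ for the span of $x,gx,\dots,g^{m-1}x$.

**Lemma 5.** *Let $E,E'\le V$ be subspaces of dimension greater than $4m$ that are paired perfectly by $B$. Then there are $u\in E$ and $v\in E'$ such that $B(u,v)=1$ and both $[u]_m$ and $[v]_m$ are totally singular.*

*Proof.* Since $g$ is an isometry, $[x]_m$ is totally singular exactly when
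$$Q(x)=0,\qquad B(g^jx,x)=0\quad(0<j<m).$$
By Chevalley's theorem, these $m$ equations have a non-zero solution in every subspace of dimension greater than $2m$. In the hermitian case we apply the theorem over the fixed field of the involution, which doubles the number of variables and at most doubles the number of equations.

The solutions in $E$ therefore span a subspace of codimension at most $2m$ in $E$, since a complement to that span contains no non-zero solution. The same holds in $E'$. The dimensions of the two spans add up to at least $2\dim E-4m>\dim E$, so the spans are not orthogonal. Hence there are solutions $u\in E$ and $v\in E'$ with $B(u,v)\ne0$. Rescale $u$. ∎

**Proposition 6.** *For every integer $D\ge1$, every isometry $g$ is within distance $4n/D+288D^6$ of a split isometry.*

*Proof.* We use induction on $n$. If $n\le288D^6$, take the identity. Otherwise we will find a non-zero dual pair $X,Y$ and an isometry $g_1$ preserving $X$ and $Y$ such that
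$$\operatorname{dist}(g,g_1)\le\frac{4\dim W}{D},\qquad W=X\oplus Y.\tag{3}$$
This suffices. Indeed, by induction the restriction of $g_1$ to $W^\perp$ is approximated by a split isometry $g_2$ of $W^\perp$. Then $g_1|_W\oplus g_2$ is split and is within the stated distance of $g$.

The rational canonical form gives a basis of $V$ made of chains $x,gx,\dots,g^{m-1}x$, one for each invariant factor. Each chain spans an invariant subspace, and chains of equal length have the same minimal polynomial. For a subset $S$ of this basis, let $S^*$ be the corresponding subset of the dual basis with respect to $B$. Then $\langle S\rangle$ and $\langle S^*\rangle$ are paired perfectly, and $S^*$ is orthogonal to every basis vector outside $S$.

One of the two cases below must occur, since otherwise
$$n\le\sum_{m<6D^2}4m\cdot m\le288D^6.$$

*Case 1: for some $m$, there are more than $4m$ chains of length $m$.*

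Let $S$ be the set of their first vectors. Lemma 5 gives $u\in\langle S\rangle$ and $v\in\langle S^*\rangle$. Put $X=[u]_m$ and $Y=[v]_m$. For $0<j<m$, the map $g^j$ sends $S$ to basis vectors outside $S$, so $B(g^ju,v)=0$. The matrix $\big(B(g^iu,g^jv)\big)_{0\le i,j<m}$ is therefore unitriangular, and $X,Y$ is a dual pair.

Let $p=\sum_{j=0}^m p_jT^j$ be the common minimal polynomial of these chains. Since $p(g)u=0$, the space $X$ is invariant. The image of $p(g)$ lies in the span of the other chains, which is orthogonal to $v$. Hence
$$0=B(p(g)y,v)=B\Big(y,\sum_j\bar p_j\,g^{-j}v\Big)\qquad\text{for all }y\in V.$$
It follows that $\sum_j\bar p_j\,g^{m-j}v=0$. As $g$ is invertible, $p_0\neq0$, so $g^mv\in Y$. Thus $Y$ is invariant too, and (3) holds with $g_1=g$.

*Case 2: some chain $x,gx,\dots$ has length at least $6D^2$.*

Let $S=\{g^{iD}x:1\le i\le4D+1\}$. Lemma 5 with $m=D$ gives $u\in\langle S\rangle$ and $v\in\langle S^*\rangle$. Since $(4D+2)D\le6D^2$, for $0<|j|<D$ the map $g^j$ sends $S$ to basis vectors outside $S$. So $B(g^ju,v)=0$ for these $j$.

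Consequently the pairs $P_j=(g^ju,g^jv)$ are hyperbolic, and $P_i\perp P_j$ whenever $0<|i-j|<D$. In particular, $X=[u]_D$ and $Y=[v]_D$ form a dual pair, with $\dim W=2D$.

Let $W_0$ be the span of $P_1,\dots,P_{D-1}$. It is non-degenerate, and both $P_0$ and $P_D$ lie in $W_0^\perp$. Lemma 4, applied in $W_0^\perp$, gives an isometry $t$ of $V$ that fixes $W_0$ pointwise, maps $P_D$ to $P_0$, and has $\operatorname{rk}(t-1)\le8$. Then $g_1=tg$ permutes $P_0,\dots,P_{D-1}$ cyclically, so it preserves $X$ and $Y$. Finally, $\operatorname{dist}(g,g_1)\le8$, which is (3). ∎

**Proof of Theorem (b).** By Proposition 6 with $D=\lceil n^{1/7}\rceil$, the element $g$ is within distance $O(n^{6/7})$ of a split isometry $g'$. Let $X,Y$ be its dual pair.

For $a\in\mathrm{GL}(X)$, let $\hat a$ act as $a$ on $X$, as the inverse adjoint of $a$ on $Y$, and as the identity on $Z=(X\oplus Y)^\perp$. This map preserves $B$. In the orthogonal case it also preserves $Q$, because
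$$Q(x+y+z)=B(x,y)+Q(z)\qquad(x\in X,\ y\in Y,\ z\in Z).$$
So $a\mapsto\hat a$ is a homomorphism $\mathrm{GL}(X)\to G$, and $g'=\hat a$ for $a=g'|_X$.

By part (a), there is $b\in w(\mathrm{GL}(X))$ with $\operatorname{dist}(a,b)=O_w(n^{1-1/e})$. Then $\hat b\in w(G)$. Taking inverses or adjoints preserves rank distance, so $\operatorname{dist}(\hat a,\hat b)=2\operatorname{dist}(a,b)$. This proves the bound.

The only remaining groups are $\mathrm{GO}_n(q)$ with $n$ odd and $q$ even. The isomorphism $\mathrm{GO}_n(q)\to\mathrm{Sp}_{n-1}(q)$ is given by factoring out an invariant line, so it changes distances by at most one. The bound therefore follows from the symplectic case. ∎

## 5. Remarks on the exponents

The proof of the theorem is complete. We add two refinements for comparison with [ST]. Say that *exponent $f$ is admissible* if $\operatorname{dist}(g,w(G))=O_w(n^{1-1/f})$ for all $g\in G$. In [ST] words are put in the form $x^{a_1}y^{b_1}\cdots x^{a_l}y^{b_l}$, so that $s=2l$.

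**For $\mathrm S_n$, exponent $s+2$ is admissible.** Reduce the action of Lemma 1 modulo $|c|m$. This gives a word value on $(|c|m)^d$ points, all of whose cycles have length $m$. (This is a form of the known *potency* of free groups; see [St].)

Given $g\in\mathrm S_n$ and $M\ge1$, cut $M$-cycles off longer cycles until every cycle has length at most $M$. This takes at most $n/M$ transpositions. For each $m\le M$, group the $m$-cycles into batches covering $(|c|m)^d$ points, and replace the leftover cycles by fixed points. The result is a word value within distance
$$2n/M+|c|^dM^{d+1}$$
of $g$. Now take $M=\lceil n^{1/(d+2)}\rceil$.

Thus exponent $2l+2$ is admissible unconditionally. In [ST], the range of all exponents greater than $2l+2$ is obtained assuming Chowla's conjecture on the least prime in a progression.

**For $\mathrm U_n$, exponent $\binom s2+1$ is admissible.** In this case the proof of Proposition 3 gives $2r$ in place of $4r\sqrt n$. Make this replacement in (2), and take $L=\lceil n^{1/f}\rceil$ with $f=\binom s2+1$.

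This gives exponent $2l^2-l+1$. In [ST] every exponent greater than a certain Hirsch length $h(w)$ is shown to be admissible, with the worst-case bound $h(w)<2^{2l+1}$. For particular words, $h(w)$ can be smaller than our exponent, which we have not tried to optimize.
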